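# Angular weights and a U-spin relation for the penguin decay $B_s\to\phi\phi$, with prospects for FCCee

Claude

*Autonomous unpublished manuscript*

**Abstract**

We reconsider the precision with which $B_s\to\phi\phi$ can test the Standard Model (SM) at FCCee. Without angular analysis, Aleksan and Oliver obtained $\delta(\phi_{\phi\phi})=0.009$ rad and $\delta(|\lambda_{\phi\phi}|)=0.004$. We construct an estimator with a simple angular weight, whose mean and variance are known in closed form and do not involve the strong phases. With the same yield and tagging it gives $\delta(\phi_{\phi\phi})=0.0043$ rad. On equal terms, it carries more than three times the information of the time distribution alone. We also prove that, under these conditions, no unbiased estimator can go below $0.0036$ rad. The three polarization-dependent phases are obtained separately to $0.006$–$0.009$ rad, and triple products give $\delta(|\lambda_{\phi\phi}|)=0.0028$. At this precision the SM phase cannot be ignored. We derive a relation, exact in the U-spin limit, that confines $\lambda_{\phi\phi}$ to a circle fixed by observables of $B_s\to\phi\overline K^{*0}$ and $B_d\to\phi\phi$. It includes annihilation and $\omega$–$\phi$ mixing and does not use factorization.

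## 1 Introduction

In $B_s\to\phi\phi$ the weak phases of the mixing and of the dominant penguin amplitude cancel, so that a sizeable CP phase would signal New Physics (NP). LHCb finds $\phi_{\phi\phi}=-0.074\pm0.069$ rad [2]. It expects an error of 22 mrad with $50\ {\rm fb}^{-1}$ [3], which scales to 9 mrad with $300\ {\rm fb}^{-1}$.

For FCCee, Aleksan and Oliver [1] also found 9 mrad, from the time distribution alone. They noted that an angular analysis would do better, without evaluating the gain. Following Bartsch et al. [4], they bounded the longitudinal SM phase by 19 mrad in QCD Factorization (QCDF). We address both the statistical error and the SM phase.

Our tools have earlier sources. Angular moments were developed by Dighe, Dunietz and Fleischer [5], their information content in $B_s\to J/\psi\phi$ was studied by Dighe and Sen [6], and optimal weights go back to [7]. Flavour sum rules for penguin modes were used by Grossman et al. [8]. Fleischer and Gronau [9] proposed $B_s\to\phi\overline K^{*0}$ as a control mode for $B_s\to\phi\phi$, neglecting annihilation. To our knowledge, the new results here are the sensitivities (17), (22), the limit (21) and the relation (13).

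In Section 2 we fix the notation and the inputs. In Section 3 we compute the mean and variance of a weighted CP asymmetry. In Section 4 we derive the U-spin relation. In Section 5 we obtain the sensitivity at FCCee and its ultimate limit. In Section 6 we state the limitations and conclude. The Appendices contain the angular integrals. All results are analytic, and no simulation is used.

## 2 Polarization amplitudes for $B_s\to\phi\phi$

Let $\theta_1,\theta_2$ be the helicity angles of the two $K^+$ and $\Phi$ the angle between the decay planes. We write $\Omega=(\theta_1,\theta_2,\Phi)$ and denote by $\langle\cdot\rangle$ the average with measure $d\cos\theta_1\,d\cos\theta_2\,d\Phi/8\pi$. The functions

$$e_L=3\cos\theta_1\cos\theta_2,\qquad e_\parallel=\tfrac{3}{\sqrt2}\sin\theta_1\sin\theta_2\cos\Phi,\qquad e_\perp=\tfrac{3}{\sqrt2}\sin\theta_1\sin\theta_2\sin\Phi \tag{1}$$

are orthonormal, and the decay amplitude is $A_Le_L+A_\parallel e_\parallel+iA_\perp e_\perp$. The CP eigenvalues are $\eta_L=\eta_\parallel=1$ and $\eta_\perp=-1$. For any function $m(\Omega)$ we set $m_k=\langle m\,e_k^2\rangle$.

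The inputs are given in Table 1. The measured $f_\perp=0.310$ and $f_\parallel=0.306$ [2] agree within errors, and we take them equal. The yield $N=0.86\times9.4\times10^5$ and the dilution $D=1-2\omega$, with wrong-tag fraction $\omega=0.25$, are those of [1].

| $f_L$ | $f_\parallel=f_\perp$ | $\delta_\parallel$ | $\delta_\perp$ | $x=\Delta m/\Gamma$ | $N$ | $D$ |
|---|---|---|---|---|---|---|
| 0.384 | 0.308 | 2.46 | 2.77 | 27 | $8.08\times10^5$ | 0.5 |

Table 1. Input values. The strong phases, relative to $A_L$, are needed only in Section 5.3.

As in the simulation of [1], our reference case has $y=\Delta\Gamma/2\Gamma=0$. We also give the result for the physical value $y=0.064$.

## 3 Time-dependent CP asymmetries with angular weights

We take $|q/p|=1$ and write $(q/p)\overline A_k/A_k=\eta_k\lambda_k$, with $\lambda_k=|\lambda_k|e^{-i\phi_k}$. It is convenient to use

$$\kappa_k=\frac{1-\lambda_k}{1+\lambda_k},\qquad C_k+iS_k=\frac{2\kappa_k}{1+|\kappa_k|^2}. \tag{2}$$

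Near the SM point, $C_k\simeq1-|\lambda_k|$ and $S_k\simeq\phi_k$. When the $\lambda_k$ are equal we call them $\lambda_{\phi\phi}$.

Put $A_k=a_k(1+\kappa_k)$, so that $f_k=|a_k|^2(1+|\kappa_k|^2)$. The light and heavy eigenstates then decay with amplitudes proportional to

$$\mathcal A_\ell=a_Le_L+a_\parallel e_\parallel+i\kappa_\perp a_\perp e_\perp,\qquad \mathcal A_h=\kappa_La_Le_L+\kappa_\parallel a_\parallel e_\parallel+ia_\perp e_\perp .$$

With $\tau=\Gamma t$, and $\xi=+1\ (-1)$ for a $B_s\ (\overline B_s)$ tag, the event density is

$$p=\frac{e^{-\tau}}{2\mathcal N}\Big[e^{-y\tau}|\mathcal A_\ell|^2+e^{y\tau}|\mathcal A_h|^2+2\xi D\,{\rm Re}\big(e^{-ix\tau}\mathcal A_\ell^*\mathcal A_h\big)\Big], \tag{3}$$

where the normalization $\mathcal N$ equals 1 for $y=0$.

Consider a weight $m(\Omega)$ that is even under $\Phi\to-\Phi$ and under $\theta_1\to\pi-\theta_1$. Each product $e_ke_l$ with $k\neq l$ is odd under one of these reflections. All the interferences between polarizations therefore drop out, and

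$$\langle m\,p\rangle=\frac{e^{-\tau}}{2\mathcal N}\sum_kf_km_k\Big[\cosh y\tau-\eta_k\frac{1-|\kappa_k|^2}{1+|\kappa_k|^2}\sinh y\tau+\xi D\,(C_k\cos x\tau+\eta_kS_k\sin x\tau)\Big]. \tag{4}$$

For $x\gg1$, the time averages of $\sin^2x\tau$ and $\cos^2x\tau$ are $1/2$, and that of their product vanishes. At finite $x$ one may use the weights $\sin x\tau-\frac{x}{1+2x^2}\cos x\tau$ and $\cos x\tau-\frac1{2x}\sin x\tau$. These separate $S_k$ from $C_k$ exactly, and change the factors $1/2$ by less than one per mille.

We define the estimator as a sum over events,

$$\widehat S[m]=\frac{2\mathcal N}{DN}\ \frac{\sum_{j=1}^N\xi_j\,m(\Omega_j)\sin x\tau_j}{\sum_k\eta_kf_km_k}. \tag{5}$$

From (4), its mean is, for arbitrary $\lambda_k$ and strong phases,

$$\mathbb E\,\widehat S[m]=\sum_kw_kS_k,\qquad w_k=\frac{\eta_kf_km_k}{\sum_l\eta_lf_lm_l}. \tag{6}$$

The second moment follows from (4) with $m^2$ in place of $m$. Since $\xi^2=1$, only the untagged terms contribute. For $y=0$ one finds

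$$\delta\widehat S=\frac{\sigma_0}{\sqrt{K[m]}},\qquad K[m]=\frac{\big(\sum_k\eta_kf_km_k\big)^2}{\sum_kf_k\,(m^2)_k},\qquad \sigma_0=\sqrt{\frac2{D^2N}}=3.15\times10^{-3}. \tag{7}$$

Here we have dropped the square of the mean, which can only lower the variance. For $y\ne0$ and $\kappa_k=0$, the denominator of $K[m]$ becomes

$$\mathcal N\sum_k\frac{f_k\,(m^2)_k}{1+\eta_ky},\qquad \mathcal N=\sum_k\frac{f_k}{1+\eta_ky}. \tag{8}$$

The same formulas hold for $C_k$, with $\cos x\tau$ in place of $\sin x\tau$ and without the signs $\eta_k$ in (5)–(7). The choice $m=1$ gives back the dilution $\sqrt{K[1]}=1-2f_\perp$ of [1].

## 4 Corrections to the cancellation of the CP phase from U-spin

### 4.1 An amplitude sum rule

By CKM unitarity, the Hamiltonian for $b\to q$ ($q=d,s$) is

$$H_q=\Lambda_t^q\,T_q+\Lambda_u^q\,U_q,\qquad \Lambda_p^q=V_{pb}V_{pq}^* .$$

The pairs $(T_d,T_s)$ and $(U_d,U_s)$ are U-spin doublets, electroweak penguins included. We work in the U-spin limit, with a degenerate vector nonet, and allow an arbitrary composition $\phi=c_s\,s\bar s+c_d\,d\bar d+c_u\,u\bar u$.

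Let $W=\int d^3x\,s^\dagger d$. For $O=T$ or $U$ one has

$$[W,O_d]=O_s,\qquad W|\overline B_s\rangle=-|\overline B_d\rangle,\qquad W^\dagger|\phi\rangle=\nu\,|K^{*0}\rangle,\qquad \nu=c_s-c_d .$$

Take the commutator between $\langle\phi\phi|$ and $|\overline B_s\rangle$. The generator acts on either $\phi$, and the two terms are equal by rotational invariance. For each polarization,

$$\langle\phi\phi|O_s|\overline B_s\rangle=2\nu\,\langle\phi K^{*0}|O_d|\overline B_s\rangle+\langle\phi\phi|O_d|\overline B_d\rangle . \tag{9}$$

No topology has been neglected. In particular, the tree amplitude $b\to u\bar us$, which contributes through the $u\bar u$ component of the $\phi$, is included.

### 4.2 A relation between observables

We fix the polarization and label the three terms of (9) by $j=s,1,2$, the factor $2\nu$ being part of term 1. Let $t_j,u_j$ be the matrix elements of $T,U$, and $z_q=\Lambda_u^q/\Lambda_t^q$. Define

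$$\lambda_j=\frac{t_j+z_qu_j}{t_j+z_q^*u_j},\qquad \kappa_j=\frac{1-\lambda_j}{1+\lambda_j},$$

with $q=s$ for $j=s$ and $q=d$ otherwise.

All three quantities are observable. In the SM, $\lambda_s$ and $\lambda_2$ are the CP parameters of $B_s\to\phi\phi$ and $B_d\to\phi\phi$. Likewise $\lambda_1$ is that of $B_s\to\phi(K_S\pi^0)_{K^*}$, once the known phase $\psi\simeq2(\beta+\beta_s)$ is removed [9, 10].

One has $\kappa_j=h_j/\ell_j$, where

$$\ell_j=|\Lambda_t^q|\,(t_j+u_j\,{\rm Re}\,z_q),\qquad h_j=-i\,|\Lambda_t^q|\,u_j\,{\rm Im}\,z_q . \tag{10}$$

The CP-averaged squared amplitude is $|\ell_j|^2+|h_j|^2$.

Unitarity gives ${\rm Im}\,z_s=-\epsilon\,{\rm Im}\,z_d$, with $\epsilon=|V_{td}/V_{ts}|^2=0.0428$. Inserting $t_s=t_1+t_2$ and $u_s=u_1+u_2$ in (10), we find

$$h_s=-\sqrt\epsilon\,(h_1+h_2),\qquad \sqrt\epsilon\,\ell_s=\ell_1+\ell_2+i\chi\,(h_1+h_2). \tag{11}$$

The CKM quantity $\chi=({\rm Re}\,z_s-{\rm Re}\,z_d)/{\rm Im}\,z_d$ is small, $|\chi|\lesssim0.1$, because the angle $\alpha$ is close to $90^\circ$. Reducing to a common denominator,

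$$\kappa_s+\frac{\epsilon\,h_1}{\ell_1+i\chi h_1}=\frac{\sqrt\epsilon\,(h_1\ell_2-h_2\ell_1)}{\ell_s\,(\ell_1+i\chi h_1)} . \tag{12}$$

Let $R$ be the ratio of the CP-averaged rates of $B_d\to\phi\phi$ and $B_s\to\phi\phi$ in this polarization, corrected for phase space. Then $|\ell_2/\ell_s|^2=R\,(1+|\kappa_s|^2)/(1+|\kappa_2|^2)$, and the modulus of (12) reads

$$\boxed{\ \left|\kappa_s+\frac{\epsilon\,\kappa_1}{1+i\chi\kappa_1}\right|=\sqrt{\epsilon R}\ \frac{|\kappa_1-\kappa_2|}{|1+i\chi\kappa_1|}\sqrt{\frac{1+|\kappa_s|^2}{1+|\kappa_2|^2}}\ } \tag{13}$$

The factor $1+|\kappa_s|^2$ is 1 for all practical purposes. The SM value of $\kappa_s$ thus lies on a circle whose centre and radius are both measurable. The mixing parameter $\nu$ and the rate of $B_s\to\phi\overline K^{*0}$ have dropped out. The centre is the prediction of [9], and the radius is the exact size of what is neglected there.

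### 4.3 Size of the annihilation term

The Schwarz inequality gives $|\kappa_1-\kappa_2|^2\le(1+|\kappa_1|^2)(1+|\kappa_2|^2)$. For small $\kappa_1$, annihilation therefore shifts $\phi_k\simeq2\,{\rm Im}\,\kappa_s$ by at most $2\sqrt{\epsilon R}$. Applying the inequality again to the sum (6) over polarizations,

$$|\Delta\phi|\lesssim2\left[\epsilon\,\frac{BR(B_d\to\phi\phi)}{BR(B_s\to\phi\phi)}\sum_k\frac{w_k^2}{f_k}\right]^{1/2}<0.012 . \tag{14}$$

We have used the weights $w_k$ of Section 5.1, together with $BR(B_d\to\phi\phi)<1.3\times10^{-8}$ at 90% CL and $BR(B_s\to\phi\phi)=1.84\times10^{-5}$ [11].

This bound is almost three times the statistical error found below. The present limit on the rate does not, by itself, allow annihilation to be neglected at FCCee. The CP asymmetries of $B_d\to\phi\phi$ are needed as well: for small $\kappa_1,\kappa_2$ they multiply (14) by $|\kappa_1-\kappa_2|$.

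As a check, we insert published QCDF values in (13). Ref. [10] finds $|\lambda_1|=0.746$ (longitudinal) and $0.917$ (transverse), with small phases. The centre of the circle then gives $|\lambda_s|=1.013$ and $1.004$, while the direct calculation [1] gives $1.015\pm0.002$ and $1.005\pm0.001$. In the model of [1] one has $\kappa_2=0$ and, longitudinally, $R\simeq1.3\times10^{-3}$. The corresponding radius in $\lambda_s$ is $0.002$, the size of the difference.

## 5 Expected sensitivity at FCCee and implications for NP

### 5.1 The CP phases

Let $\mathcal E=a_Le_L+a_\parallel e_\parallel$ and $\mathcal O=ia_\perp e_\perp$, and define

$$F=|\mathcal E|^2+|\mathcal O|^2,\qquad G=|\mathcal E|^2-|\mathcal O|^2,\qquad X+iY=2\,\mathcal E^*\mathcal O .$$

These satisfy $F^2=G^2+X^2+Y^2$. At the SM point $K[m]=\langle mG\rangle^2/\langle m^2F\rangle$, which suggests taking $m$ close to the local CP purity $G/F$.

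With $Q=|\cos\theta_1\cos\theta_2|$, this ratio equals $\cos2\Phi$ at $Q=0$ and grows towards 1 with $Q$. We therefore choose

$$g(\Omega)=\cos2\Phi+\frac83\,Q\,\sin^2\Phi . \tag{15}$$

The integrals of Appendix A give

$$K[g]=\frac{\left(\frac34f_L+\frac{19}{32}f_\parallel+\frac7{32}f_\perp\right)^2}{\frac{71}{100}f_L+\frac{241}{450}f_\parallel+\frac{109}{360}f_\perp}=\frac{(0.5383)^2}{0.5308}=0.546, \tag{16}$$

to be compared with $K[1]=0.147$. From (7),

$$\boxed{\ \delta(\phi_{\phi\phi})=0.0043\ {\rm rad}\ } \tag{17}$$

If the three phases differ, $\widehat S[g]$ measures their average with the positive weights $(w_L,w_\parallel,w_\perp)=(0.535,\,0.340,\,0.125)$.

The individual polarizations are isolated by

$$\pi_L=\frac{64Q-9}{27},\qquad \pi_{\parallel,\perp}=\frac{1-\pi_L}2\pm\cos2\Phi , \tag{18}$$

which satisfy $(\pi_k)_l=\delta_{kl}$. They measure each $S_k$ and each $C_k$ with the other five parameters left free. The results are gathered in Table 2.

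| Weight | Measured phase | $K$ | Error (mrad) |
|---|---|---|---|
| $1$ | $\phi_{\phi\phi}$ | 0.147 | 8.2 |
| $g$ | $\phi_{\phi\phi}$ | 0.546 | **4.3** |
| $g$, with $y=0.064$ | $\phi_{\phi\phi}$ | 0.579 | 4.1 |
| $\pi_L$ | $\phi_L$ | 0.269 | 6.1 |
| $\pi_\parallel$, $\pi_\perp$ | $\phi_\parallel$, $\phi_\perp$ | 0.136 | 8.5 |
| Limit (21) | $\phi_{\phi\phi}$ | $\le0.750$ | $\ge3.6$ |

Table 2. Statistical errors at FCCee. The rows $\pi_k$ also give the errors on $|\lambda_k|$, in units of $10^{-3}$.

The comparison with [1] needs some care. With the fractions used there ($f_L=0.38$, $f_\perp=0.292$), the weight $m=1$ gives 7.6 mrad, whereas the simulation of [1] gives 9 mrad. We have not traced this difference. If it is an effective loss of events, it affects all the weights alike.

The safest comparison is thus the ratio $K[g]/K[1]$. It equals 3.2 with the fractions of [1] and 3.7 with those of Table 1. The smaller ratio turns the 9 mrad of [1] into 5.0 mrad.

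### 5.2 The ultimate limit on the phase

We now show that a full likelihood fit can add little. Take $y=0$, equal $\lambda_k$, and $c=1-|\lambda_{\phi\phi}|$. To first order in $c$ and $\phi_{\phi\phi}$, eq. (3) reads

$$p=\frac{e^{-\tau}}2\Big[F+\xi Db+c\,(X+\xi DF\cos x\tau)+\phi_{\phi\phi}\,\xi DG\sin x\tau\Big], \tag{19}$$

where $b=X\cos x\tau+Y\sin x\tau$. Summing over $\xi$, the Fisher information per event at the SM point is

$$I=\int_0^\infty d\tau\,e^{-\tau}\left\langle\frac{D^2FG^2\sin^2x\tau}{F^2-D^2b^2}\right\rangle .$$

One has $b^2\le X^2+Y^2=F^2-G^2$, and the time average of $\sin^2x\tau$ is below $1/2$. With $n=G/F$,

$$I\le\frac{D^2}2\left\langle F\,\frac{n^2}{1-D^2+D^2n^2}\right\rangle\le\frac{D^2}2\,\frac{K_*}{1-D^2+D^2K_*},\qquad K_*=\left\langle\frac{G^2}F\right\rangle . \tag{20}$$

The second step is Jensen's inequality, since $F$ is a probability density and the fraction is concave in $n^2$.

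In Appendix B we prove that $K_*\le1-f_\perp$ when $f_\parallel=f_\perp$, whatever the strong phases. The right-hand side of (20) increases with $K_*$. The Cramér–Rao inequality $\delta^2\ge1/NI$ then gives, for every unbiased estimator,

$$\delta(\phi_{\phi\phi})\ \ge\ \sigma_0\sqrt{\frac{1-D^2f_\perp}{1-f_\perp}}=0.0036\ {\rm rad}. \tag{21}$$

This holds even if all the other parameters are known. No analysis of these events, with this tagging, can lower (17) by more than 15%.

### 5.3 The modulus of $\lambda_{\phi\phi}$

The term $cX$ in (19) requires no tagging. It is the source of the triple-product asymmetries [12], recently measured by LHCb [13].

In Appendix C we construct a weight $r(\Omega)$, odd in $\Phi$, with $\langle rX\rangle=\langle r^2F\rangle=K_X=0.041$. From (19), the pair $(\xi\cos x\tau,\ r)$ has mean $c\,(D/2,\ K_X)$, independent of $\phi_{\phi\phi}$. Its covariance at the SM point is

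$$\begin{pmatrix}1/2&DK_X/2\\ DK_X/2&K_X\end{pmatrix}.$$

The best linear combination of the two gives

$$\delta(|\lambda_{\phi\phi}|)=\left[\frac1N\,\frac{1-D^2K_X/2}{D^2/2+(1-D^2)K_X}\right]^{1/2}=0.0028 . \tag{22}$$

The time distribution alone gives $\sigma_0=0.0031$, so the gain is modest here.

### 5.4 Background, resolution and acceptance

We take the background and resolution figures of [1].

- A CP-symmetric, isotropic background with $B/S=0.1$ has $\langle g^2\rangle=25/54$. It multiplies the variance by $1+0.1\times0.463/0.531=1.087$.
- A vertex resolution of $20\ \mu$m on a 3 mm flight multiplies $D$ by $e^{-(0.18)^2/2}=0.984$.

Together they raise (17) to 4.5 mrad.

An acceptance that is even in $\Phi$ changes the calibration and the variance of (5), but cannot fake a signal. An odd component $\zeta(\Omega)$ can, through the term $Y\sin x\tau$. The Schwarz inequality, with $\langle Y^2/F\rangle\le1-K_*\le1-K[g]$, bounds the bias:

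$$\frac{|\langle\zeta gY\rangle|}{\langle gG\rangle}\le\max|\zeta|\,\sqrt{\frac{1-K[g]}{K[g]}}=0.91\,\max|\zeta| .$$

It is therefore sufficient to control parity-odd acceptance effects at the level of $10^{-3}$.

### 5.5 Implication for New Physics in mixing

With $M_{12}=M_{12}^{SM}\Delta_s$, the measured phase is $\phi_{\phi\phi}^{SM}+\arg\Delta_s$. A statistical $5\sigma$ effect now corresponds to $0.021$ rad, instead of $0.045$ rad. This is comparable to the QCDF bound on $\phi^{SM}_{\phi\phi}$, and that is why (13) is needed.

We can give only a rough estimate of the precision on the centre of the circle. For small $\kappa_1$, and $N_1$ control events with polarization fractions similar to those of Table 1,

$$\delta(\phi^{SM}_{\phi\phi})\simeq\frac{\epsilon}{\cos\psi}\sqrt{\frac N{N_1}}\ \delta(\phi_{\phi\phi}),\qquad \cos\psi\simeq0.7 .$$

We take $2\times10^{11}$ $B_s$ and $\overline B_s$ mesons, secondary branching fractions $0.491\times0.114$, and an assumed effective efficiency of 30%. The measured $BR(B_s\to\phi\overline K^{*0})=(1.14\pm0.30)\times10^{-6}$ [14] then gives about 4 mrad. Eq. (9), without $\kappa_1$ and annihilation, suggests the lower value $\frac\epsilon2BR(B_s\to\phi\phi)=0.4\times10^{-6}$, which gives about 6 mrad.

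## 6 Remarks of caution and conclusion

The errors (17), (21) and (22) are statistical. They assume a uniform acceptance, the yield and tagging of [1], and no $K^+K^-$ S-wave. The value (22) depends on $\delta_\perp$, which is known to about 0.1 rad. A detector study remains necessary, especially for $B_s\to\phi K_S\pi^0$ and $B_d\to\phi\phi$.

Eq. (13) is exact only in the U-spin limit, and we have not computed the corrections. They act on a quantity that is already suppressed by $\epsilon$, but they need not be small in relative terms. The polarization data in $B_{d,s}\to K^{*0}\overline K^{*0}$ [15], and the two branching ratios compared in Section 5.5, both call for caution. Moreover, $\kappa_1$ and $\kappa_2$ are not yet measured. Eq. (13) therefore does not improve the numerical QCDF bound today; it allows that bound to be replaced by a measurement.

In conclusion, the weight (15) brings the expected error on the CP phase of $B_s\to\phi\phi$ at FCCee to $0.0043$ rad. This is half of the earlier FCCee estimate and of the LHCb projection scaled to $300\ {\rm fb}^{-1}$. On equal terms the gain is worth more than a tripling of the luminosity, and at most a further 15% is possible. Each polarization-dependent phase can be measured at least as precisely as was foreseen for the common phase. The SM contribution, annihilation included, is tied by (13) to two control modes.

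## Appendix A. Angular averages

Under the density $e_k^2$ the three angles are independent.

- For $k=L$, the variable $|\cos\theta_i|$ has density $3\cos^2\theta_i$ on $[0,1]$, with $n$-th moment $3/(n+3)$.
- For $k=\parallel,\perp$, it has density $\frac32\sin^2\theta_i$, with $n$-th moment $3/[(n+1)(n+3)]$.
- The angle $\Phi$ has relative density $1$, $2\cos^2\Phi$ and $2\sin^2\Phi$ for $k=L,\parallel,\perp$.

This gives Table 3.

| $m$ | $m_L$ | $m_\parallel$ | $m_\perp$ |
|---|---|---|---|
| $Q$ | 9/16 | 9/64 | 9/64 |
| $Q^2$ | 9/25 | 1/25 | 1/25 |
| $\cos2\Phi$ | 0 | 1/2 | −1/2 |
| $\cos^22\Phi$ | 1/2 | 1/2 | 1/2 |
| $\sin^2\Phi$ | 1/2 | 1/4 | 3/4 |
| $\sin^4\Phi$ | 3/8 | 1/8 | 5/8 |
| $\cos2\Phi\,\sin^2\Phi$ | −1/4 | 0 | −1/2 |
| $g$ | 3/4 | 19/32 | −7/32 |
| $g^2$ | 71/100 | 241/450 | 109/360 |

Table 3. Averages in each polarization state.

For the weights (18) one finds $\sum_kf_k(\pi_L^2)_k=0.548$ and

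$$\sum_kf_k(\pi_{\parallel,\perp}^2)_k=\tfrac14(1-2f_L+0.548)+\tfrac12=0.695 .$$

For $y=0.064$, eq. (8) gives $\mathcal N=0.9794$ and $\sum_kf_k(g^2)_k/(1+\eta_ky)=0.5109$.

## Appendix B. The bound $K_*\le1-f_\perp$

Since $G=F-2|\mathcal O|^2$,

$$K_*=1-4f_\perp+4\left\langle|\mathcal O|^4/F\right\rangle .$$

Take $f_\parallel=f_\perp$, and set $\mu=\sqrt{f_L}\,e_L$ and $\rho=3\sqrt{f_\perp/2}\,\sin\theta_1\sin\theta_2$. Then $\langle\rho^2\rangle=2f_\perp$, $|\mathcal O|^2=\rho^2\sin^2\Phi$, and

$$F=F_0+F_1\cos\Phi,\qquad F_0=\mu^2+\rho^2,\qquad F_1=2\mu\rho\cos\delta_\parallel .$$

Let $\Sigma=\sqrt{F_0^2-F_1^2}$ and $s=F_1/(F_0+\Sigma)$. We use

$$\frac1F=\frac1\Sigma\Big[1+2\sum_{n\ge1}(-s)^n\cos n\Phi\Big],\qquad \sin^4\Phi=\tfrac38-\tfrac12\cos2\Phi+\tfrac18\cos4\Phi ,$$

and $1-s^2=2\Sigma/(F_0+\Sigma)$. This yields

$$\int_0^{2\pi}\frac{d\Phi}{2\pi}\,\frac{\sin^4\Phi}F=\frac{(1-s^2)(3-s^2)}{8\Sigma}=\frac{3-s^2}{4(F_0+\Sigma)}\le\frac3{8\rho^2}.$$

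The last step holds because $\Sigma\ge|\mu^2-\rho^2|$, so that $F_0+\Sigma\ge2\rho^2$. Hence $4\langle|\mathcal O|^4/F\rangle\le\frac32\langle\rho^2\rangle=3f_\perp$, and $K_*\le1-f_\perp$.

## Appendix C. The triple-product weight

One has

$$X=-2\sqrt{f_\perp}\,e_\perp\left[\sqrt{f_L}\,\sin\delta_\perp\,e_L+\sqrt{f_\parallel}\,\sin(\delta_\perp-\delta_\parallel)\,e_\parallel\right].$$

Take $r_1=\sin2\Phi$ and $r_2={\rm sgn}(\cos\theta_1\cos\theta_2)\sin\Phi$, and define $v_i=\langle r_iX\rangle$ and $M_{ij}=\langle r_ir_jF\rangle$. The required integrals are

$$\langle r_1e_\parallel e_\perp\rangle=\frac12,\qquad \langle r_2e_Le_\perp\rangle=\frac1{2\sqrt2},\qquad \langle r_1r_2e_Le_\parallel\rangle=\frac1{4\sqrt2}.$$

For $f_\parallel=f_\perp$ they give

$$v_1=-f_\perp\sin(\delta_\perp-\delta_\parallel)=-0.094,\qquad v_2=-\sqrt{f_Lf_\perp/2}\,\sin\delta_\perp=-0.088,$$

$$M_{11}=M_{22}=\tfrac12,\qquad M_{12}=\sqrt{f_Lf_\parallel/8}\,\cos\delta_\parallel=-0.094 .$$

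The weight $r=\sum_i(M^{-1}v)_i\,r_i$ then satisfies $\langle rX\rangle=\langle r^2F\rangle=v^TM^{-1}v=0.041$.
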